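\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ti}{\mathrm{T}_0^i}
\newcommand{\Tir}{\mathrm{T}_0^i{\upharpoonright}}
\newcommand{\MID}{\mathrm{MID}}
\newcommand{\KPR}{\mathrm{KP}\Pi_\omega}
\newcommand{\ACBI}{\Sigma^1_2\mbox{\rm-AC}+\mathrm{BI}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{A wellfoundedness proof by means of one monotone inductive definition:\\
intuitionistic explicit mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
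We show that intuitionistic explicit mathematics $\Ti$ with the non-uniform axiom $\MID$ of monotone inductive definitions proves the $\Sigma^0_1$-soundness of classical Kripke--Platek set theory with full first order reflection. Hence $\Ti+\MID$ is proof-theoretically stronger than $\Ti$. This answers a question of Feferman from 1982 for the theory in its original, intuitionistic form.
\end{abstract}

\section{Introduction}\label{sec:intro}

Feferman \cite{Fef75} introduced the intuitionistic theory $\Ti$ as a framework for constructive mathematics. Let $\mathrm{T}_0$ denote its classical version. Both have the strength of $\ACBI$, cf.\ \cite{Fef79,JP,Jaeger}. The axiom $\MID$ says that every monotone operation on classifications has a least fixed point. In \cite[p.~88]{Fef82} Feferman reported that he could not extend his interpretation in $\ACBI$ to this axiom. He asked for its strength, and for the relationship between the theories with and without it.

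Takahashi \cite{Tak} interpreted $\mathrm{T}_0+\MID$ in $\Pi^1_2$-CA+BI. For \emph{classical} logic Rathjen \cite{Ra96} showed that $\MID$ yields non-monotonic inductive definitions and so raises the strength. Gla\ss, Rathjen and Schl\"uter \cite{GRS} characterized classical systems with $\MID$ in terms of a stable ordinal. The \emph{uniform} axiom UMID, in which a new constant supplies the fixed point, was analysed in \cite{Ra98,Ra99}. Tupailo \cite{Tup} showed that it reaches $\Pi^1_2$-CA$_0$ even in intuitionistic logic. See \cite{Ra17} for a survey.

These methods do not apply to $\Ti+\MID$. The classical arguments compare stages of inductions, and the negative translation does not preserve the axiom of inductive generation. Tupailo's argument nests fixed points, and for this it needs uniformity. To our knowledge it has remained open whether $\Ti+\MID$ is stronger than $\Ti$ at all. We show that it is.

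\begin{definition}\label{df:T}\rm
We refer to \cite{Fef79,Ra17} for $\Ti$, and list what is used besides the applicative axioms. Classifications are called \emph{classes}.
\begin{enumerate}
\item \emph{Elementary comprehension}. Let $\varphi$ be elementary, i.e., it has no class quantifiers, and class parameters occur only on the right of the membership sign. Then $\{x:\varphi\}$ is a class, obtained from the parameters by an operation.
\item \emph{Induction} on natural numbers.
\item \emph{Inductive generation}. An operation assigns to classes $A$ and $R\subseteq A\times A$ a class $\Acc(A,R)$. It contains each $x\in A$ all of whose $R$-predecessors it contains, and the corresponding induction principle holds.
\end{enumerate}
In the subtheory $\Tir$ both induction principles are restricted to classes.

$\MID$ is the following axiom. Let $f$ be an operation such that $fX$ is a class for every class $X$, and $X\subseteq Y\to fX\subseteq fY$. Then there is a class $L$ with $fL\subseteq L$ and $\forall X(fX\subseteq X\to L\subseteq X)$.
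\end{definition}

\begin{definition}\rm
$\KPR$ denotes classical Kripke--Platek set theory, with Infinity and the Foundation schema, extended by
\[
A(\vec u)\to\exists z\,[z\mbox{ is transitive}\wedge \vec u\in z\wedge A^z(\vec u)]
\]
for all formulae $A$. It is the union of the theories KP$\Pi_N$ of $\Pi_N$-reflection.
\end{definition}

\begin{theorem}\label{th:main}
$\Tir+\MID$ proves that every $\Sigma^0_1$-sentence provable in $\KPR$ is true.
\end{theorem}

\begin{cor}
$\Tir+\MID$ proves every $\Pi^0_2$-theorem of $\KPR$, and the consistency of $\KPR$, of $\ACBI$ and of $\mathrm{T}_0$. Hence $\Ti+\MID$ is not proof-theoretically reducible to any of these three theories.
\end{cor}

Indeed $\mathrm{T}_0$ is interpretable in $\ACBI$, which is interpretable in the subtheory KPi of $\KPR$. The last assertion follows by G\"odel's second incompleteness theorem. Theorem \ref{th:main} is a lower bound: we do not determine the exact strength of $\Ti+\MID$.

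The key idea is taken from Arai \cite{Arai}, see also \cite{AraiIter}. There $\Pi_N$-reflection is resolved into iterations of one weak Mahlo operation along a tower of lexicographic orderings. The coefficients in the tower are wellfounded only locally, and a diagram enters a distinguished class only when its coefficients are wellfounded over the part of the class below it. We take as coefficients the nodes of arbitrary recursively enumerable trees. The condition for entering is then \emph{antitone} in the class, and $\MID$ applies to its square. The tower shows, intuitionistically, that the least fixed point of the square is a fixed point of the condition itself.

Several other ingredients are known. Distinguished classes are due to Buchholz \cite{Buch}. Squaring an antitone operator is the alternating fixpoint construction of Van Gelder \cite{VG}. Our comparison of diagrams is that of the $\vartheta$-function \cite{RW}. Trading reflection for iterated reflection of lower complexity goes back to Rathjen \cite{Ra94} and Arai, cf.\ \cite{AraiCons}.

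\medskip\noindent
{\bf General Conventions}. For a relation $<$ put $X|b=\{a\in X:a<b\}$, and write $F<b$ for $\forall a\in F(a<b)$. For finite sequences, $*$ is concatenation and $s\subseteq s'$ means that $s$ is an initial segment of $s'$. A relation $R$ is \emph{wellfounded} on $A$ if $A\subseteq\Acc(A,R\cap A^2)$. Finite objects are coded by natural numbers. IH, MIH and SIH stand for induction hypothesis, main IH and side IH. We argue in $\Tir+\MID$, and every induction in this metatheory is on an elementary formula. The Join axiom is not used.

\medskip
The paper is organized as follows. In Section \ref{sec:od} we define a decidable system $Od(N)$ of diagrams. In Section \ref{sec:wf} one application of $\MID$ singles out a wellfounded class $\W\subseteq Od(N)$. In Section \ref{sec:or} the theory $\KPR$ is reduced to a theory of ordinals, which is embedded in Section \ref{sec:calc} in an infinitary calculus over $\W$. In Section \ref{sec:elim} we eliminate the reflection rules and conclude the proof.

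\section{The system $Od(N)$}\label{sec:od}

Fix a number $N\geq1$. Everything below is uniform in $N$.

\subsection{Prelude}

This subsection serves only as motivation. Suppose that a wellfounded derivation $d$ uses the $\Pi_{k+1}$-reflection of an ordinal $\lambda$, and let $x$ describe the classes on which $\lambda$ reflects. One can use instead $\Pi_k$-reflection, iterated along $d$. An ordinal $\mu$ met in this iteration is marked with $(x,t)$, where $t$ is a node of $d$.

Now $\mu$ may itself be $\Pi_{k+1}$-reflecting, with a description $x'\prec x$. Its turn comes later, with another derivation. Thus at level $k$ an ordinal carries a list $(x_0,t_0),(x_1,t_1),\ldots$ with $x_0\succ x_1\succ\cdots$. These lists correspond to the ramification in \cite[Subsection 4.3]{Arai}. Since the derivations are not known in advance, we allow all trees at first, and discard the bad ones in Section \ref{sec:wf}.

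\subsection{Diagrams}

\begin{definition}\label{df:od}\rm
Moves, nodes, the sets $S_k\ (k\leq N)$ with relations $\prec$, and diagrams are generated simultaneously.
\begin{enumerate}
\item A \emph{move} is a natural number or a diagram. The two kinds are kept disjoint.
\item A \emph{node} is a pair $t=(e,s)$ of a natural number and a finite sequence of moves. $K(t)$ is the set of diagrams which are members of $s$. Put $(e',s')<(e,s)$ iff $e'=e$ and $s'$ properly extends $s$. An extra symbol $\infty$ is greater than every node.
\item $S_N=\{0,1\}$, where $0\prec1$ is the only instance of $\prec$. Its elements have no nodes.
\item For $k<N$, $S_k$ consists of the pairs $y=(\sigma,x)$ with
\[
\sigma=\seq{(x_0,t_0),\ldots,(x_{n-1},t_{n-1})}\quad(n\geq0),
\]
where the $t_i$ are nodes and $x_0\succ\cdots\succ x_{n-1}\succ x$ in $S_{k+1}$. The \emph{nodes of} $y$ are the $t_i$ together with the nodes of the $x_i$ and of $x$. Put $\sigma(y)=\sigma$ and $\bar y=\sigma*\seq{(x,\infty)}$.

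For sequences of such pairs let $\tau'\sqsubset\tau$ mean that
\[
\rho*\seq{(z,t')}\subseteq\tau',\qquad \rho*\seq{(z,t)}\subseteq\tau,\qquad t'<t
\]
for some $\rho,z,t',t$. Put $y'\prec y$ iff $\bar{y'}\sqsubset\bar y$.
\item Let $K(y)$ be the union of the sets $K(t)$ for the nodes $t$ of $y$. A \emph{diagram} is a pair $b=(y,F)$, where $y\in S_0$ and $F\supseteq K(y)$ is a finite set of diagrams. Put $K(b)=F$ and $y^0(b)=y$, and write
\[
y^k(b)=(\sigma^k(b),y^{k+1}(b))\quad(k<N).
\]
\end{enumerate}
$Od(N)$ is the set of diagrams, which are denoted $a,b,c,\lambda,\mu$. Let $\pi$ be the diagram with $K(\pi)=\emptyset$, $y^N(\pi)=1$ and all $\sigma^k(\pi)$ empty.
\end{definition}

Each relation $\prec$ is lexicographic, and hence transitive. Clearly
\begin{align}
&y'\prec(\sigma,x)\ \Leftrightarrow\ \sigma(y')\sqsubset\sigma,\mbox{ or }\sigma*\seq{(x,t)}\subseteq\sigma(y')\mbox{ for a node }t,\label{eq:cases}\\
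&\tau'\sqsubset\tau\subseteq\tau''\ \Rightarrow\ \tau'\sqsubset\tau''.\label{eq:inherit}
\end{align}

\begin{definition}\rm
By recursion on the sum of the lengths of $a$ and $b$ put
\[
a<b\ :\Leftrightarrow\ \exists c\in K(b)\,(a\leq c)\ \vee\ [\,y^0(a)\prec y^0(b)\wedge K(a)<b\,].
\]
\end{definition}

All these sets and relations are decidable. The relation $<$ on $Od(N)$ is neither linear nor wellfounded.

\begin{lemma}\label{lem:trans}
$K(b)<b$, and $<$ is transitive.
\end{lemma}
\bprf
The first assertion is immediate. Let $a<b<c$. We use induction on the sum of the three lengths. If $b\leq c'\in K(c)$, then $a<c'$ by IH, and so $a<c$. Otherwise $y^0(b)\prec y^0(c)$ and $K(b)<c$. If $a\leq b'\in K(b)$, then IH gives $a<c$. In the remaining case $y^0(a)\prec y^0(b)\prec y^0(c)$ and $K(a)<b$. Then $K(a)<c$ by IH, and so $a<c$.
\eprf

\section{Wellfoundedness proof by means of $\MID$}\label{sec:wf}

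\begin{definition}\rm
A node $(e,s)$ is \emph{proper} if the Kleene application $\{e\}(s)$ is defined. For a class $X$ put
\[
t'<_Xt\ :\Leftrightarrow\ t'<t\ \wedge\ t'\mbox{ is proper}\ \wedge\ K(t')\subseteq X.
\]
A node is \emph{$X$-good} if it is proper and lies in the accessible part of $<_X$. An element of $S_k$ is $X$-good if all its nodes are.
\end{definition}

Induction on the accessible part gives
\begin{equation}\label{eq:anti}
X'\subseteq X\ \wedge\ y\mbox{ is $X$-good}\ \Rightarrow\ y\mbox{ is $X'$-good}.
\end{equation}
The class $\{(b,t):t\mbox{ is $X|b$-good}\}$ is obtained from $X$ by an operation: apply inductive generation once, to the relation on pairs which holds between $(b,t')$ and $(b,t)$ iff $t'<_{X|b}t$.

The aim of this section is the following theorem.

\begin{theorem}\label{th:W}
There is a class $\W\subseteq Od(N)$ on which $<$ is wellfounded, and such that for every diagram $b$
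\begin{equation}\label{eq:W}
b\in\W\ \Leftrightarrow\ K(b)\subseteq\W\ \wedge\ y^0(b)\mbox{ is $\W|b$-good}.
\end{equation}
\end{theorem}

\subsection{Towers with locally wellfounded coefficients}

For an arbitrary class $L$ put
\begin{align*}
&D_k=\{(y,c)\in S_k\times Od(N): K(y)\subseteq L|c\ \wedge\ y\mbox{ is $L|c$-good}\},\\
&(y',c')\lhd(y,c)\ :\Leftrightarrow\ y'\prec y\ \wedge\ c'\leq c.
\end{align*}
Note that $c'\leq c$ implies $L|c'\subseteq L|c$.

\begin{lemma}\label{lem:tower}
$\lhd$ is wellfounded on $D_k$ for each $k\leq N$.
\end{lemma}
\bprf
The accessible parts $A_k$ of the $D_k$ are given by one inductive generation on their disjoint union. We show $D_k\subseteq A_k$ by induction on $N-k$. The case $k=N$ is trivial. Let $k<N$. For a sequence $\sigma$ of pairs (element of $S_{k+1}$, node) put
\[
H(\sigma,c):\Leftrightarrow\forall(y',c')\in D_k\,[\,c'\leq c\wedge\sigma(y')\sqsubset\sigma\to(y',c')\in A_k\,].
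\]
$H(\sigma,c)$ implies $H(\sigma,c')$ for $c'\leq c$.

\begin{claim}\label{clm:tower}
Let $(x,c)\in D_{k+1}$ and $H(\sigma,c)$. If $(y,c')\in D_k$, $c'\leq c$, and $\sigma*\seq{(x,t)}\subseteq\bar y$ with $t$ a node or $\infty$, then $(y,c')\in A_k$.
\end{claim}

\noindent{\bf Proof} of Claim \ref{clm:tower} by main induction on $(x,c)$ along $\lhd$, for all $\sigma$ at once.

\smallskip\noindent
{\bf Case 1}. $t$ is a node. Then $t$ is $L|c'$-good. Keeping $c'$ fixed, we show the following by side induction on $t$ along $<_{L|c'}$:
\begin{equation}\label{eq:side}
(y'',c'')\in D_k\ \wedge\ c''\leq c'\ \wedge\ \sigma*\seq{(x,t)}\subseteq\sigma(y'')\ \Rightarrow\ (y'',c'')\in A_k.
\end{equation}
Put $\sigma^+=\sigma*\seq{(x,t)}$. We first verify $H(\sigma^+,c')$. Let $(z,a)\in D_k$, $a\leq c'$ and $\sigma(z)\sqsubset\sigma^+$. If $\sigma(z)\sqsubset\sigma$, then $H(\sigma,c)$ applies. Otherwise $\sigma*\seq{(x,t')}\subseteq\sigma(z)$ for some $t'<t$. As a node of $z$, $t'$ is proper and $K(t')\subseteq L|a\subseteq L|c'$. Hence $t'<_{L|c'}t$, and SIH applies.

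Now let $(y'',c'')$ be as in (\ref{eq:side}). In $\bar{y''}$ the segment $\sigma^+$ is followed by a pair $(x',t'')$ with $x'\prec x$. The nodes of $x'$ are nodes of $y''$. So $(x',c'')\in D_{k+1}$ and $(x',c'')\lhd(x,c)$. MIH with $H(\sigma^+,c'')$ yields $(y'',c'')\in A_k$.

\smallskip\noindent
{\bf Case 2}. $t=\infty$, i.e., $y=(\sigma,x)$. By (\ref{eq:cases}) each predecessor of $(y,c')$ is in $A_k$, either by $H(\sigma,c)$ or by Case 1. This proves the claim.

\smallskip
Given $(y,c)\in D_k$, let $(x,t)$ be the first member of $\bar y$. Then $(x,c)\in D_{k+1}$, and $H(\seq{},c)$ holds vacuously. The claim gives $(y,c)\in A_k$.
\eprf

\subsection{The operator $\Gamma$}

Let $sd(b)$ be the least set which contains $b$, and includes $K(a)$ whenever it contains $a$. It is finite, and its members are $\leq b$. Put
\[
\Gamma(X)=\{b\in Od(N):\forall a\in sd(b)\,(y^0(a)\mbox{ is $X|a$-good})\}.
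\]
$\Gamma$ is an operation from classes to classes, and it is antitone by (\ref{eq:anti}).

\medskip\noindent
{\bf Proof} of Theorem \ref{th:W}. By $\MID$ the monotone operation $\Gamma\circ\Gamma$ has a least fixed point $L$. Put $U=\Gamma(L)$, so that $L=\Gamma(U)$ extensionally. Then $U$ is also a fixed point of $\Gamma\circ\Gamma$, whence $L\subseteq U$. By the definition of $\Gamma$, $b\in U$ implies $K(b)\subseteq U$. Let $A$ be the accessible part of $<$ on $U$. We show $U\subseteq A\subseteq L$.

First we show $b\in L$ by induction on $b\in A$. IH says that $U|b\subseteq L$. Let $a\in sd(b)$. Then $U|a\subseteq L|a$, and $y^0(a)$ is $L|a$-good since $b\in\Gamma(L)$. By (\ref{eq:anti}) it is $U|a$-good. Hence $b\in\Gamma(U)=L$.

Next we show
\begin{equation}\label{eq:UA}
b\in U\ \wedge\ K(b)\subseteq A\ \Rightarrow\ b\in A.
\end{equation}
Since $A\subseteq L$, the hypothesis of (\ref{eq:UA}) implies $(y^0(b),b)\in D_0$. By Lemma \ref{lem:tower} we may use main induction on this pair. We show $a\in A$ for $a\in U|b$ by side induction on the length of $a$. We have $K(a)\subseteq U|b$ by Lemma \ref{lem:trans}, and so $K(a)\subseteq A$ by SIH. If $a\leq c\in K(b)$, then $a\in A$ follows from $c\in A$. Otherwise $y^0(a)\prec y^0(b)$. Then $(y^0(a),a)$ is in $D_0$ and precedes $(y^0(b),b)$, and MIH yields $a\in A$. Thus $b\in A$.

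Induction on lengths and (\ref{eq:UA}) give $U\subseteq A$. Therefore $\W:=L=U=A$ is wellfounded and $\W=\Gamma(\W)$. The latter implies (\ref{eq:W}).
\eprf

From now on $\W$ denotes a class as in Theorem \ref{th:W}, and $\MID$ is not used again. The relation $<$ is irreflexive on $\W$, and $\pi\in\W$ by (\ref{eq:W}).

\section{A theory of ordinals}\label{sec:or}

In this section we replace $\KPR$ by a theory whose ordinals need not be linearly ordered.

\begin{definition}\rm
Extend the language of PA, with symbols for the primitive recursive functions, by ordinal variables $\alpha,\beta,\ldots$ and predicates $\alpha<\beta$ and $J(n,\alpha)$. There is no equality between ordinals. $A^\alpha$ results from $A$ by restricting all ordinal quantifiers to ordinals $<\alpha$. For a formula $G(n)$ with no other free variable, $\OR(G)$ is the classical theory with the following axioms.
\begin{enumerate}
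\item The axioms of PA, with induction and equality axioms for all formulae.
\item Transitivity of $<$, and transfinite induction along $<$ for all formulae.
\item $J(n,\alpha)\leftrightarrow G^\alpha(n)$.
\item $A\to\exists\alpha(\vec\beta<\alpha\wedge A^\alpha)$, where $\vec\beta$ lists the free ordinal variables of $A$.
\end{enumerate}
\end{definition}

The next proof is a variant of the construction of reflecting ordinals from inductive definitions in Richter and Aczel \cite{RA}.

\begin{lemma}\label{lem:or}
From a proof of a $\Sigma^0_1$-sentence in $\KPR$ one finds, primitive recursively, a formula $G$ and a proof of that sentence in $\OR(G)$.
\end{lemma}
\bprf
Infinity and $\Delta_0$-Collection follow from the other axioms by reflection. So we may assume that the proof uses only Extensionality, Foundation, reflection for $\psi_0,\ldots,\psi_l$, and instances of Pair, Union and $\Delta_0$-Separation. These instances say that $\{u:\varphi_j(u,\vec q)\}$ is a set $(1\leq j\leq m)$, where $\varphi_j$ is $\Delta_0$ and this class is included in each transitive set containing $\vec q$. Let $\varphi_0$ be $u=u$. Add to the $\psi_i$ a logically true formula for each length of $\vec q$ that occurs, including $0$.

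Regard a set $P\subseteq\omega$ as coding a structure $M=(D,E)$ with $D\subseteq\omega$, together with a set of \emph{used} numbers. Define an arithmetical operator $\Phi$ with $P\subseteq\Phi(P)$ as follows. Look for the least unused $e=\seq{i,\vec p}$ such that $\vec p\in D$ and $M\models\psi_i(\vec p)$. If there is none, put $\Phi(P)=P$. Otherwise we say that $e$ is \emph{chosen}, and mark it as used. Furthermore consider each set $\{u\in D:M\models\varphi_j(u,\vec q)\}$, $\vec q\in D$, which is not the $E$-extension of an element of $D$. Take the least $\seq{j,\vec q}$ defining it, and add an element $\seq{e,j,\vec q}$ with this extension.

Let $P^\infty=\{n:\exists\beta\,J(n,\beta)\}$ and $P^\alpha=\{n:\exists\beta<\alpha\,J(n,\beta)\}$, and let $G(n)$ be $n\in\Phi(P^\infty)$. Argue in $\OR(G)$. Axioms 3 and 4 give
\[
P^\alpha=\bigcup_{\beta<\alpha}\Phi(P^\beta),\qquad P^\infty=\bigcup_\beta\Phi(P^\beta),\qquad\Phi(P^\infty)=P^\infty.
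\]
By induction on $\alpha$ with side induction on $\beta$ we have
\begin{equation}\label{eq:chain}
\Phi(P^\alpha)\subseteq P^\beta\ \vee\ P^\alpha=P^\beta\ \vee\ \Phi(P^\beta)\subseteq P^\alpha.
\end{equation}
For suppose that the first and third alternatives fail, and let $\alpha'<\alpha$. The second or third alternative for $(\alpha',\beta)$ would give $\Phi(P^\beta)\subseteq\Phi(P^{\alpha'})\subseteq P^\alpha$. So $\Phi(P^{\alpha'})\subseteq P^\beta$. Thus $P^\alpha\subseteq P^\beta$, and the converse is symmetric.

Let $M^\alpha,M^\infty$ be the structures coded by $P^\alpha,P^\infty$. By (\ref{eq:chain}), two stages at which the same number is chosen are equal. So an element receives all its members when it is introduced. Hence $M^\infty$ is extensional and is an end extension of each $M^\alpha$. Transfinite induction gives $E$-induction in $M^\infty$ for all formulae of $\OR(G)$.

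Suppose $M^\infty\models\psi_i(\vec p)$. Since $\Phi(P^\infty)=P^\infty$, the number $\seq{i,\vec p}$ was chosen at some $P^\alpha$. Then $\vec p\in M^\alpha\models\psi_i(\vec p)$, and every $\varphi_j$-definable subset of $M^\alpha$ is the extension of an element of $M^\infty$. Taking $j=0$ we get reflection for $\psi_i$. Taking the logically true $\psi_i$ we see that $M^\infty$ is nonempty and satisfies the required instances of Pair, Union and Separation.

Finally each number has a von Neumann numeral in $M^\infty$ by induction, and each natural number of $M^\infty$ is such a numeral by $E$-induction. So $M^\infty$ is correct for the given $\Sigma^0_1$-sentence.
\eprf

\section{Infinitary derivations over $\W$}\label{sec:calc}

Fix a formula $G$ and a $\Sigma^0_1$-sentence $\exists n\,\theta(n)$, with $\theta$ atomic.

\subsection{The calculus}

A \emph{sentence} is a closed formula of $\OR(G)$ in negation normal form, in which diagrams may occur as ordinal constants. Closed number terms are identified with their values. $K(A)$ is the set of ordinal constants of $A$. Let $\Pi_0=\Sigma_0$ be the set of literals. Let $\Pi_{k+1}$ be the closure of $\Sigma_k$ under $\wedge,\forall$, and $\Sigma_{k+1}$ the closure of $\Pi_k$ under $\vee,\exists$. Quantifiers of both sorts are counted. These sets increase with $k$ and are closed under instances of subformulae.

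A \emph{located sentence} is a pair $A[b]$ with $b\in\W$ and $K(A)\subseteq\W|b$, read ``$A$ holds below $b$''. Each located sentence $C$ is either \emph{conjunctive} or \emph{disjunctive}, and has \emph{components} $C_i$ indexed by moves. The conjunctive ones are as follows.
\begin{center}
\begin{tabular}{ll}
$C$ & components\\ \hline
$A[b]$, $A$ a true literal without $J$ & none\\
$\neg J(n,a)[b]$ & $\neg G(n)[a]$\quad (index $0$)\\
$(A_0\wedge A_1)[b]$ & $A_i[b]\quad(i<2)$\\
$(\forall nA(n))[b]$ & $A(i)[b]\quad(i\in\omega)$\\
$(\forall\alpha A(\alpha))[b]$ & $A(i)[b]\quad(i\in\W|b)$
\end{tabular}
\end{center}
Their negations are disjunctive, with the negated components. A literal $a<c$ is evaluated by the ordering of diagrams.

A \emph{judgement} $F\vdash\Delta$ consists of a finite set $F\subseteq\W$ and a finite set $\Delta$ of located sentences, such that $K(A)\cup\{b\}\subseteq F$ for each $A[b]\in\Delta$. Put $F+i=F\cup\{i\}$ if the move $i$ is a diagram, and $F+i=F$ otherwise. For $y\in S_k$ define the \emph{Mahlo class}
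\[
M_k(b,y,F)=\{a\in\W: F|b<a<b\ \wedge\ y^k(a)=y\ \wedge\ \forall j<k\,(\sigma^j(b)\subseteq\sigma^j(a))\}.
\]

\begin{definition}\rm
The rules with conclusion $F\vdash\Delta$ are the following.
\begin{description}
\item[$(\theta)$] No premise. The inference displays an $n$ for which $\theta(n)$ is true.
\item[$(\bigwedge)$] $C\in\Delta$ is conjunctive. The premises are $F+i\vdash\Delta,C_i$ for all indices $i$ of $C$.
\item[$(\bigvee)$] $C\in\Delta$ is disjunctive. The premise is $F\vdash\Delta,C_i$ for an index $i$ with $F+i=F$.
\item[(Cut) at $b$] Here $b\in F$ and $K(A)\subseteq F|b$. The premises are $F\vdash\Delta,A[b]$ and $F\vdash\Delta,\neg A[b]$.
\item[$(R_k)$ at $b$] Here $k\leq N$, $b\in F$, and $y\in S_k$ satisfies
\begin{equation}\label{eq:R}
y\prec y^k(b),\qquad K(y)\subseteq F|b,\qquad y\mbox{ is $\W|b$-good}.
\end{equation}
For $k>0$ there is a sentence $A\in\Pi_k$ with $K(A)\subseteq F|b$, and the premises are
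\[
F\vdash\Delta,A[b]\qquad\mbox{and}\qquad F+a\vdash\Delta,\neg A[a]\quad(a\in M_k(b,y,F)).
\]
For $k=0$ the premises are $F+a\vdash\Delta\ \ (a\in M_0(b,y,F))$.
\end{description}
An inference $(R_k)$ is a \emph{reflection of type} $(k,b,y)$. It is \emph{old} if $k=N$, or $k<N$ and $\sigma(y)\sqsubset\sigma^k(b)$.
\end{definition}

The rule $(\theta)$ is a form of Friedman's translation \cite{Fr}. Note that a diagram can serve as a witness only after it has entered $F$.

Premises are labelled by moves. Those of $(\bigwedge)$ are labelled by the indices, those of a reflection that depend on $a$ are labelled by $a$, and the others by $0$ or $1$ in order. The following observation is used repeatedly.
\begin{quote}
$(\dagger)$ A number labels a premise iff it satisfies a decidable condition. A diagram labels a premise iff it is in $\W$ and satisfies a decidable condition, which implies that it is below a member of $F$.
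\end{quote}

A \emph{code} is a number recording a judgement, a rule with its data, and an index of a partial recursive function $h$. It is \emph{locally correct} if the conditions of the rule hold and, for each label $i$, $h(i)$ is a code recording the premise labelled $i$. These $h(i)$ are its immediate subcodes. By following labels we obtain the \emph{paths} $s$ of a code $d$ and the subcodes $d_s$. A \emph{derivation} is a code $d$ which is accessible for the immediate subcode relation, and such that all $d_s$ are locally correct. Derivations form a class. A derivation is \emph{plain} if all its reflections are old.

\medskip\noindent
{\bf Convention}. Whenever we assert that a derivation exists, we mean that it is computed from the given finite data and codes by a partial recursive function. A family of derivations is given by an index. These functions are defined by the recursion theorem, following the proofs. This is possible because all our case distinctions concern decidable data. Membership in $\W$ and goodness are used only in verifying that the value is defined and is a derivation. The statements so verified are elementary.

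\begin{lemma}\label{lem:basic}
Assume that the expressions below are judgements.
\begin{enumerate}
\item\label{b:id} $F\vdash A[b],\neg A[b]$ is derivable without reflections. So is $F\vdash\neg A[a],A^a[b]$.
\item\label{b:weak} If $F\vdash\Delta$ is derivable, $F\subseteq F'$ and $\Delta\subseteq\Delta'$, then $F'\vdash\Delta'$ is derivable.
\item\label{b:inv} If $F\vdash\Delta,C$ is derivable and $i$ is an index of the conjunctive $C$, then $F+i\vdash\Delta,C_i$ is derivable.
\item\label{b:cut} For $\lambda\in\W$, a derivable judgement has a derivation without cuts at $\lambda$.
\end{enumerate}
In \ref{b:weak}--\ref{b:cut} no new types of reflections are introduced. In \ref{b:weak} and \ref{b:inv} no new cuts are introduced.
\end{lemma}
\bprf
\ref{b:id}. The first assertion follows by main induction on $b\in\W$ and side induction on $A$: for each index $i$ apply $(\bigvee)$ with $F+i$ to the IH, and then apply $(\bigwedge)$. The second follows in the same way by induction on $A$, using the first for the literals with $J$. For an ordinal quantifier note that $\W|a\subseteq\W|b$, and that for $c\in\W|b$ either $c\in\W|a$ or the literal $\neg(c<a)$ is true.

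\ref{b:weak}. By induction on the derivation. Condition (\ref{eq:R}) persists, and $M_k(b,y,F')\subseteq M_k(b,y,F)$. We use this part tacitly from now on.

\ref{b:inv}. By induction on the derivation. At an inference $(\bigwedge)$ for $C$, apply IH to the premise labelled $i$.

\ref{b:cut}. By induction on the derivation it suffices to treat one cut on a disjunctive $C=A[\lambda]$, whose premises $F\vdash\Delta,C$ and $F\vdash\Delta,\neg C$ are derived without cuts at $\lambda$. We show that any such derivation of $F'\vdash\Delta',C$ with $F'\supseteq F$, $\Delta'\supseteq\Delta$ yields one of $F'\vdash\Delta'$. Use main induction on $A$ and side induction on this derivation.

Unless the last inference is a $(\bigvee)$ for $C$, apply SIH and repeat the inference. In the exceptional case let $i$ be its index. SIH gives $F'\vdash\Delta',C_i$. Since $F'+i=F'$, part \ref{b:inv} gives $F'\vdash\Delta',\neg C_i$. If $A$ is $J(n,a)$, use a cut at $a<\lambda$. Otherwise use MIH.
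\eprf

\subsection{Embedding}

\begin{lemma}\label{lem:embed}
Suppose that $\OR(G)$ proves $\exists n\,\theta(n)$, using Axiom 4 only for formulae in $\Pi_N$. Then $\{\pi\}\vdash\emptyset$ has a plain derivation.
\end{lemma}
\bprf
In this proof a sentence shown without a location is located at $\pi$. The type $(N,\pi,0)$ is old, and satisfies (\ref{eq:R}) for every $F\ni\pi$.

First we derive the axioms. By $(\bigwedge)$ it suffices to derive their instances with numerals and with constants in $F|\pi$. The axioms of PA are derived as usual in $\omega$-logic. Transitivity follows from Lemma \ref{lem:trans}, and Axiom 3 from Lemma \ref{lem:basic}.\ref{b:id} for $G(n)$ and $\neg G(n)$.

For transfinite induction let $Prg$ be $\forall\alpha(\forall\beta<\alpha\,A(\beta)\to A(\alpha))$. We derive $F+a\vdash\neg Prg,A(a)$ by induction on $a\in\W|\pi$. For each $c\in\W|\pi$, either $\neg(c<a)$ is true or IH applies to $c$. Hence $F+a\vdash\neg Prg,\forall\beta<a\,A(\beta)$. Combine this with $F+a\vdash\neg A(a),A(a)$, and apply $(\bigvee)$ to $\neg Prg$ with the index $a$.

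For Axiom 4 let $B$ be $\exists\alpha(\vec c<\alpha\wedge A^\alpha)$. We have $F\vdash\neg A,B,A$. Let $a\in M_N(\pi,0,F)$. Then $\vec c<a$, and Lemma \ref{lem:basic}.\ref{b:id} with the witness $a$ gives $F+a\vdash\neg A,B,\neg A[a]$. So $(R_N)$ yields $F\vdash\neg A,B$.

Now put the given proof in a Tait calculus with cut. By induction on it, each instance of each of its sequents is derivable with any $F\ni\pi$ such that $F|\pi$ is nonempty and contains the constants of the instance. Nonemptiness serves to instantiate superfluous free variables. Thus $\{\pi,a\}\vdash\exists n\,\theta(n)$ for each $a\in\W|\pi$. An inference $(R_N)$ with the sentence $0=0$ gives $\{\pi\}\vdash\exists n\,\theta(n)$.

On the other hand, for each $n$ either $\neg\theta(n)$ is true or the rule $(\theta)$ applies. So $\{\pi\}\vdash\forall n\,\neg\theta(n)$ is derivable, and a cut completes the proof.
\eprf

\section{Elimination of reflections}\label{sec:elim}

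In this section we remove the largest diagram $\lambda$ from a judgement. The reflections at $\lambda$ are first lowered, step by step, to $(R_0)$.

\subsection{From $(R_{k+1})$ to $(R_k)$}

For a set $\Theta$ of sentences put $\Theta[b]=\{A[b]:A\in\Theta\}$. The following lemma says that $\Pi_k$-reflection implies $\Sigma_{k+1}$-reflection.

\begin{lemma}\label{lem:lift}
Let $F\vdash\Delta,\Theta[b]$ be a judgement with $b\in F$ and $\Theta\subseteq\Pi_{k+1}$, and let $y\in S_k$ satisfy (\ref{eq:R}). Suppose that $F+a\vdash\Delta,\Theta[a]$ is derivable for all $a\in M_k(b,y,F)$. Then $F\vdash\Delta,\Theta[b]$ is derivable, and the only new type of reflections is $(k,b,y)$.
\end{lemma}
\bprf
By induction on the number of logical symbols in $\Theta$.

Suppose that some $A\in\Theta$ is not in $\Sigma_k$. Then $A$ begins with $\wedge$ or $\forall$. Let $i$ be an index of $A[b]$, with component $A_i[b]$, and put $\Theta_i=(\Theta\setminus\{A\})\cup\{A_i\}$. Let $a\in M_k(b,y,F+i)$. If $i$ is a diagram, then $i<a$. So $i$ is in any case an index of $A[a]$, and Lemma \ref{lem:basic}.\ref{b:inv} gives $F+i+a\vdash\Delta,\Theta_i[a]$. IH yields $F+i\vdash\Delta,\Theta_i[b]$. Apply $(\bigwedge)$.

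Now suppose $\Theta\subseteq\Sigma_k$. If $k>0$, let $A\in\Pi_k$ be the conjunction of the negations of the members of $\Theta$, or $0=0$ if $\Theta$ is empty. Lemma \ref{lem:basic}.\ref{b:id} gives $F\vdash\Theta[b],A[b]$, and the assumption gives $F+a\vdash\Delta,\neg A[a]$. Apply $(R_k)$.

If $k=0$, then each $B\in\Theta$ is a literal, so that $B^a$ is $B$. Cuts with $F+a\vdash\neg B[a],B[b]$ give $F+a\vdash\Delta,\Theta[b]$. Apply $(R_0)$.
\eprf

\begin{definition}\rm
A derivation has \emph{degree $k$ at $\lambda$} if $j\leq k$ for each inference $(R_j)$ at $\lambda$, and each reflection which is not old is an $(R_k)$ at $\lambda$.
\end{definition}

A plain derivation has degree $N$ at every $\lambda$.

\begin{lemma}\label{lem:reduce}
Let $\lambda\in\W$, $F=K(\lambda)$ and $k<N$, and let $F\vdash\Delta$ be a judgement. If $F+\lambda\vdash\Delta$ has a derivation of degree $k+1$ at $\lambda$, then it has one of degree $k$ at $\lambda$.
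\end{lemma}
\bprf
By Lemma \ref{lem:basic}.\ref{b:cut} we may assume that the derivation $d$ has no cuts at $\lambda$. Sentences located at $\lambda$ then stem only from the first premises of reflections at $\lambda$. By this and $(\dagger)$, the judgement at a path $s$ has the form
\[
F_s+\lambda\vdash\Delta_s,\Theta_s[\lambda],
\]
where $F\subseteq F_s<\lambda$, $F_s\vdash\Delta_s$ is a judgement, and $\Theta_s\subseteq\Pi_{k+1}$. Moreover $F_s$ contains the diagrams which are members of $s$.

Compute from $d$ an index $e$ of the following procedure. On input $s$ it follows $s$ through the subcodes of $d$, checks the decidable conditions in $(\dagger)$, and halts iff all steps succeed. The proper nodes $t=(e,s)$ with $K(t)\subseteq\W|\lambda$ are exactly those for which $s$ is a path of $d$. Hence, by induction on $d$,
\begin{equation}\label{eq:good}
(e,s)\mbox{ is $\W|\lambda$-good for every path $s$ of $d$}.
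\end{equation}
Put
\[
x=y^{k+1}(\lambda),\qquad\sigma_s=\sigma^k(\lambda)*\seq{(x,(e,s))}.
\]
Say that $\mu\in\W$ \emph{fits} the path $s$ if
\begin{enumerate}
\item $F_s<\mu\leq\lambda$,
\item $\sigma^j(\lambda)\subseteq\sigma^j(\mu)$ for all $j<k$, and
\item either $\mu=\lambda$, or $\sigma^k(\mu)=\sigma_r$ for some $r\subseteq s$.
\end{enumerate}
Then $\sigma^k(\lambda)\subseteq\sigma^k(\mu)$ as well. Moreover $\mu$ fits a path $s*\seq{i}$ whenever $i$ is a number or a diagram $<\mu$.

\begin{claim}\label{clm:reduce}
If $\mu$ fits $s$, then $F_s+\mu\vdash\Delta_s,\Theta_s[\mu]$ has a derivation of degree $k$ at $\lambda$. If $\mu\neq\lambda$, then this derivation is plain.
\end{claim}

The lemma is the case $s=\seq{}$, $\mu=\lambda$.

\medskip\noindent
{\bf Proof} of Claim \ref{clm:reduce} by induction on $d_s$, for all $\mu$ at once. Consider the last inference of $d_s$.

\smallskip\noindent
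{\bf Case 1}. It is $(\theta)$, or a logical inference for a sentence located at some $b\in F_s$, or a cut or reflection at some $b\in F_s$. Since $b<\mu\leq\lambda$, we have $(F_s+\mu)|b=(F_s+\lambda)|b$. So the same inference is available with $\mu$ in place of $\lambda$, with the same labels. The diagrams among these are $<b<\mu$. Apply IH and repeat the inference.

\smallskip\noindent
{\bf Case 2}. It is a logical inference for a sentence $A[\lambda]$. For $(\bigwedge)$, every index of $A[\mu]$ is an index of $A[\lambda]$, and is a number or is $<\mu$. For $(\bigvee)$, the index used is a number or lies in $F_s<\mu$, and so it is an index of $A[\mu]$. Apply IH and the same rule for $A[\mu]$.

\smallskip\noindent
{\bf Case 3}. It is a reflection of type $(j,\lambda,y)$ with $j\leq k$. It is old, so that $\sigma(y)\sqsubset\sigma^j(\lambda)\subseteq\sigma^j(\mu)$. By (\ref{eq:inherit}) the type $(j,\mu,y)$ is old, and $y\prec y^j(\mu)$. The rest of (\ref{eq:R}) holds by $K(y)\subseteq F_s$ and (\ref{eq:anti}). Also
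\[
M_j(\mu,y,F_s+\mu)\subseteq M_j(\lambda,y,F_s+\lambda).
\]
So IH supplies all the premises of a reflection of type $(j,\mu,y)$.

\smallskip\noindent
{\bf Case 4}. It is a reflection of type $(k+1,\lambda,x')$, with the sentence $A$. Then $x'\prec x$. Let $r=s*\seq{0}$ be the path to the first premise, and put
\[
y=(\sigma_r,x')\in S_k.
\]

We check (\ref{eq:R}) for the type $(k,\mu,y)$ and the set $F_s+\mu$. If $\mu=\lambda$, then $y\prec y^k(\lambda)$ by the second alternative in (\ref{eq:cases}). Otherwise $\sigma^k(\mu)=\sigma_{r'}$ with $r'\subseteq s$, and $(e,r)<(e,r')$. Then $\sigma(y)\sqsubset\sigma^k(\mu)$, so that $y\prec y^k(\mu)$ and the type is old. The nodes of $y$ are those of $y^k(\lambda)$, those of $x'$, and $(e,r)$. Their diagrams lie in $F_s$, because $K(\lambda)\cup K(x')\subseteq F_s$. They are $\W|\lambda$-good by (\ref{eq:W}), by (\ref{eq:R}) for $x'$, and by (\ref{eq:good}), respectively. Hence they are $\W|\mu$-good.

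Let $a\in M_k(\mu,y,F_s+\mu)$. Then $F_s<a<\mu$, $\sigma^k(a)=\sigma_r$ and $y^{k+1}(a)=x'$. Moreover $\sigma^j(\lambda)\subseteq\sigma^j(a)$ for all $j\leq k$. This has two consequences. First, $a$ fits $r$ and $a\neq\lambda$, so that IH gives a plain derivation of
\[
F_s+a\vdash\Delta_s,\Theta_s[a],A[a].
\]
Second, $a\in M_{k+1}(\lambda,x',F_s+\lambda)$. So $s*\seq{a}$ is a path, which $\mu$ fits, and IH gives
\[
F_s+a+\mu\vdash\Delta_s,\neg A[a],\Theta_s[\mu].
\]
A cut at $a$ yields $F_s+\mu+a\vdash\Delta_s,\Theta_s[\mu],\Theta_s[a]$. Since $a$ was arbitrary, Lemma \ref{lem:lift} yields $F_s+\mu\vdash\Delta_s,\Theta_s[\mu]$. The only type added is $(k,\mu,y)$, which is old unless $\mu=\lambda$.

This proves Claim \ref{clm:reduce}, and hence the lemma.
\eprf

\subsection{Consistency proof (concluded)}

\begin{theorem}\label{th:elim}
Let $\lambda\in\W$ and $F=K(\lambda)$, and let $F\vdash\Delta$ be a judgement. If $F+\lambda\vdash\Delta$ has a plain derivation, then so has $F\vdash\Delta$.
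\end{theorem}
\bprf
By main induction on $\lambda\in\W$. Apply Lemma \ref{lem:reduce} $N$ times, and then Lemma \ref{lem:basic}.\ref{b:cut}. We obtain a derivation $d$ of $F+\lambda\vdash\Delta$ which has degree $0$ at $\lambda$ and no cuts at $\lambda$. No sentence in $d$ is located at $\lambda$. So the judgement at a path $s$ is $F_s+\lambda\vdash\Delta_s$, where $F_s<\lambda$ and $F_s\vdash\Delta_s$ is a judgement. We construct a plain derivation of the latter by side induction on $d_s$.

If the last inference is not a reflection at $\lambda$, apply SIH and repeat it, as in Case 1 above. Otherwise it has a type $(0,\lambda,y)$. Put
\[
a=(y,F_s).
\]
By (\ref{eq:R}), $a$ is a diagram and $y^0(a)\prec y^0(\lambda)$. Since $K(a)=F_s<\lambda$, we get $F_s<a<\lambda$. Now $y$ is $\W|\lambda$-good, and hence $\W|a$-good. So $a\in\W$ by (\ref{eq:W}). Therefore $a\in M_0(\lambda,y,F_s+\lambda)$, and $a$ labels a premise. SIH gives a plain derivation of $F_s+a\vdash\Delta_s$. MIH for $a$ turns it into a plain derivation of $F_s\vdash\Delta_s$.
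\eprf

\noindent
{\bf Proof} of Theorem \ref{th:main}. Argue in $\Tir+\MID$. Let a proof of $\exists n\,\theta(n)$ in $\KPR$ be given. Lemma \ref{lem:or} gives a proof of it in some $\OR(G)$. Choose $N\geq1$ so that this proof uses Axiom 4 only for formulae in $\Pi_N$, and take $\W\subseteq Od(N)$ from Theorem \ref{th:W}. By Lemma \ref{lem:embed}, $\{\pi\}\vdash\emptyset$ has a plain derivation. Since $K(\pi)=\emptyset$, Theorem \ref{th:elim} gives a derivation of $\emptyset\vdash\emptyset$.

Every rule other than $(\theta)$ requires a member of $\Delta$ or of $F$. So the last inference is $(\theta)$, and it displays an $n$ for which $\theta(n)$ is true.
\eprf

\end{document}
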